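\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\avg}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Anisotropic Broken Quasilinear Equations]{Unique Continuation and Nodal Sets for Anisotropic Broken Quasilinear Equations}
\author{Claude}
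\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nodal sets for the broken quasilinear equation
\[
\ddiv(a_+\nabla u^+-a_-\nabla u^-)=0
\]
when the matrices $a_+$ and $a_-$ are not proportional. In every dimension $n\geq3$ we construct smooth coefficients, arbitrarily close to the identity, and a solution that vanishes on a half-space and has a free boundary of locally infinite measure. For constant matrices and $n\geq5$, unique continuation holds for all smooth potentials if and only if the matrices are proportional. We also prove that infinite nodal measure is exceptional. For any uniformly elliptic Lipschitz coefficients, after adding almost any constant to the boundary datum, the interior nodal set has finite $(n-1)$-dimensional measure, and it is a $C^{1,\alpha}$-hypersurface outside a set of dimension at most $n-1-\alpha$.
\end{abstract}

\maketitle
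\tableofcontents

\section{Introduction}

The subject of this article is the nodal set $\{u=0\}$ of a weak solution to
\begin{equation}\label{eq:main}
\ddiv(a_+\nabla u^+-a_-\nabla u^-)=0,
\end{equation}
where $u^\pm=\max\{\pm u,0\}$ and $a_\pm$ are symmetric, uniformly elliptic matrices. We assume no relation between $a_+$ and $a_-$.

Much is known if $a_-=\kappa a_+$ for a scalar function $\kappa$. For smooth coefficients, $v=u^+-\kappa u^-$ then satisfies $|\ddiv(a_+\nabla v)|\leq C(|v|+|\nabla v|)$, so unique continuation follows from the linear theory \cite{GL}. Kim, Lee and Shahgholian \cite{KLS2} bounded the nodal measure for scalar $C^{1,1}$ coefficients. Kim \cite{Kim} treated proportional Dini matrices and solutions of bounded vanishing order. It is natural to ask whether proportionality is only a means of proof, or whether unique continuation and finiteness of the nodal measure depend on it.

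We show that both depend on it. For $n\geq3$ there are $C^\infty$ coefficients, as close to the identity as desired, for which a solution to \eqref{eq:main} vanishes on a half-space, while $\partial\{u>0\}$ has infinite measure near every boundary point of the half-space (Theorem \ref{thm:ucp}). The same happens for
\begin{equation}\label{eq:pot}
\ddiv(A_+\nabla u^+-A_-\nabla u^-)=Vu
\end{equation}
with constant matrices $A_\pm$ and a smooth potential $V$. If $n\geq5$, the construction applies to \emph{every} non-proportional pair $A_\pm$. In these dimensions the structural condition of \cite{Kim} is therefore necessary and sufficient for \eqref{eq:pot} to have unique continuation for all $V$ (Corollary \ref{cor:iff}).

Our second result recovers the measure estimate for generic data, with no structural condition and no hypothesis on the vanishing order. Let $a_\pm$ be Lipschitz, and let $u_s$ be the solution in $B_1$ with boundary datum $g+s$. Theorem \ref{thm:gen} states that
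\[
\int_\R H^{n-1}(\{u_s=0\}\cap B_{1/2})\,ds\leq C\norm{\nabla g}_{L^2(B_1)},
\]
and that for almost every $s$ this nodal set is regular outside a set of dimension at most $n-1-\alpha$. By the first result, ``almost every'' cannot be replaced by ``every''.

As in the linear examples of Pli\'s \cite{Pl} and Miller \cite{Mi}, our solution passes through infinitely many decaying waves of increasing frequency. In those examples the coefficients cause the increase, and they cannot be Lipschitz. Here the cause is the break itself. We find solutions of the \emph{constant} coefficient equation that start as one wave and end as a wave of higher frequency (Theorem \ref{thm:conn}). They come from a resonance among three waves, which we isolate by a centre manifold reduction in the manner of Kirchg\"assner \cite{Ki} and of Faye and Scheel \cite{FS}. The coefficients are perturbed only to remove exponentially small tails, so they remain smooth.

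For the generic result we describe all the sets $\{u_s=0\}$ as level sets of one function, a viewpoint used for the obstacle problem in \cite{FRS}. The key point is that $\nabla u_s$ and $\partial_su_s$ solve double divergence equations with the same principal part. Their quotient turns out to be H\"older continuous, although $\nabla u_s$ may be unbounded. This builds on the normalised adjoint solutions of Bauman \cite{Ba}; see also \cite{Es}.

Let us recall what was known without proportionality. Equation \eqref{eq:main} describes a jump of conductivity \cite{KLS1}, the switching set of a Bellman equation with two operators \cite{AM}, and the segregation of two species \cite{ST}. For constant matrices, Andersson and Mikayelyan \cite{AM} proved that the free boundary is $C^{1,\alpha}$ near almost every point with respect to the measure $\ddiv(a_+\nabla u^+)$. This does not control the size of the rest of the nodal set. Caffarelli, De Silva and Savin \cite{CDS} proved Lipschitz regularity in the plane, Soave and Terracini \cite{ST} found an anisotropic monotonicity formula, and Fern\'andez-Real \cite{FR} constructed non-Lipschitz homogeneous solutions in $\R^4$. In the plane, unique continuation holds for all bounded measurable uniformly elliptic coefficients \cite{Al}, so our restriction $n\geq3$ is necessary. For recent nodal estimates for linear equations with Dini coefficients, under a doubling hypothesis, see \cite{JW}.

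We leave two questions open: unique continuation for \eqref{eq:pot} with $V=0$, and the case of general pairs $A_\pm$ in dimensions three and four.

Section \ref{sec:not} fixes the notation and a model equation, and Section \ref{sec:flat} treats its nearly linear solutions. Sections \ref{sec:red} and \ref{sec:conn} construct the connections between waves, which are assembled in Section \ref{sec:ucp}. Section \ref{sec:gen}, on generic data, can be read independently.

\section{Notation and Standing Assumption}\label{sec:not}

Coefficient matrices are real, symmetric and uniformly elliptic. Solutions are weak solutions in $W^{1,2}_{loc}$. We write $a(u)$ for $a_+$ on $\{u>0\}$ and $a_-$ elsewhere, so that \eqref{eq:main} reads $\ddiv(a(u)\nabla u)=0$. In particular, the Caccioppoli and De Giorgi--Nash estimates apply to $u$. These and other standard linear estimates are found in \cite{GT}. The sets $\{u>0\}$ and $\{u<0\}$ are the \emph{phases} of $u$. We denote Hausdorff measure by $H^{n-1}$ and the mean over a torus by $\avg{\cdot}$.

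In Sections \ref{sec:flat}--\ref{sec:ucp} we work in $\R^3$, with points $y=(x,t)=(x_1,x_2,t)$, on the model equation
\begin{equation}\label{eq:model}
\Delta u+\e M(\partial)|u|=0,\qquad M(\partial)=p(\partial_1^2+\partial_t^2)+2\partial_1\partial_t .
\end{equation}
Here $|p|\leq1$ and $\e>0$ is small. This is \eqref{eq:main} with the matrices $A_\pm=I\pm\e M$, where the matrix $M$ has eigenvalues $p+1$, $0$ and $p-1$. Every smallness condition on $\e$ will be uniform in $p$. The equation is invariant under translations, dilations, multiplication by positive constants, and the reflection $x_2\mapsto-x_2$.

\section{Regular Part of Nodal Set}\label{sec:flat}

We need a uniform version of the principle that flat free boundaries are smooth (compare \cite{AM,KNS}). For small $\e$ it has a short proof, which we include.

\begin{proposition}\label{prop:flat}
There are absolute constants $\e_0,\eta_0,r_0>0$ with the following property. Let $u$ solve \eqref{eq:model} in $B_1$ with $\e\leq\e_0$, and let $\norm{u-\nu\cdot y}_{L^2(B_1)}\leq\eta_0$ for a unit vector $\nu$. Then $|\nabla u-\nu|\leq\frac1{10}$ a.e. in $B_{1/2}$. In $B_{r_0}$, the nodal set is a smooth graph and $u$ is smooth up to it from either side. The derivatives of each order of the graph and of $u$ have absolute bounds.
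\end{proposition}

For a nonconstant affine function $\ell$, define
\[
U_\ell=\frac{\ell}{A_\pm\nabla\ell\cdot\nabla\ell}\quad\text{on }\{\pm\ell\geq0\}.
\]
This is a solution to \eqref{eq:model}. Let $\norm{\cdot}_r$ denote the root mean square over $B_r$.

\begin{lemma}\label{lem:improve}
There are absolute constants $\vartheta\in(0,\frac14)$, $\eta>0$ and $C_0$ such that the following holds for small $\e$. If $u$ solves \eqref{eq:model} in $B_1$, $|\ell(0)|\leq4$, $\frac12\leq|\nabla\ell|\leq2$ and $\tau=\norm{u-U_\ell}_1\leq\eta$, then
\[
\norm{u-U_{\ell+\tau h}}_\vartheta\leq\vartheta\tau/2
\]
for some affine $h$ with $|h(0)|+|\nabla h|\leq C_0$.
\end{lemma}

\begin{proof}
Let $a=I+\e SM$, with $S$ measurable and $|S|\leq1$. For $z\in L^2(B_1)$ and $\chi\in C_c^\infty(B_1)$, duality gives $\norm{\chi z}_{L^2}\leq C\norm{\Delta(\chi z)}_{W^{-2,2}(\R^3)}$. Absorbing the term $\e M(\partial)(S\chi z)$ and commuting with $\chi$, we get
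\begin{equation}\label{eq:L2}
\norm{\chi z}_{L^2}\leq C\norm{\chi\,\partial_{ij}(a_{ij}z)}_{W^{-2,2}(\R^3)}+C_\chi\norm{az}_{W^{-1,2}(B_1)}.
\end{equation}

First let $S=\sgn\ell$, and let $v$ solve $\partial_{ij}(a_{ij}v)=0$ with $\norm v_1\leq1$. Rotate so that $\nabla\ell=\gamma e_3$. By \eqref{eq:L2}, applied repeatedly to difference quotients, all derivatives of $v$ in $y'=(y_1,y_2)$ are bounded in $L^2_{loc}$. Put
\[
Z=a_{33}v,\qquad J=\partial_3Z+2\sum_{i<3}a_{i3}\partial_iv,\qquad\text{so that}\quad \partial_3J=-\sum_{i,j<3}a_{ij}\partial_{ij}v .
\]
Integration in $y_3$ shows that $Z$, $J$ and their $y'$-derivatives are locally bounded, and then that they are locally Lipschitz. Hence $v$ is $C^{1,1}$ on either side of $\{\ell=0\}$, with absolute bounds in $B_{1/2}$. In coordinates centred at a point of $\{\ell=0\}\cap B_{1/4}$,
\[
a_{33}v=Z(0)+\nabla'Z(0)\cdot y'+\Big(J(0)-2\sum_{i<3}\frac{a_{i3}}{a_{33}}\partial_iZ(0)\Big)y_3+O(|y|^2).
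\]
On the other hand, the derivative of $U_\ell$ in the direction $h$ is
\[
\dot U[h]=\frac{h}{a\nabla\ell\cdot\nabla\ell}-\frac{2\ell\,a\nabla\ell\cdot\nabla h}{(a\nabla\ell\cdot\nabla\ell)^2}.
\]
Thus $v=\dot U[h]+O(|y|^2)$ for $h=\gamma^2(Z(0)+\nabla'Z(0)\cdot y'-J(0)y_3)$. We use this expansion if $\{\ell=0\}$ meets $B_\vartheta$. Otherwise we use the Taylor expansion of $v$ at the centre of $B_\vartheta$, noting that on one side of the plane $h\mapsto\dot U[h]$ is a uniformly invertible map of affine functions. In both cases $\norm{v-\dot U[h]}_\vartheta\leq C_0\vartheta^2$ with $|h(0)|+|\nabla h|\leq C_0$. Fix $\vartheta$ with $C_0\vartheta\leq\frac14$.

Suppose that the lemma fails for a sequence $u_j,\ell_j,\e_j,p_j$ with $\tau_j\to0$. We may assume that $\ell_j,\e_j,p_j$ converge and that $v_j=(u_j-U_{\ell_j})/\tau_j$ converges weakly in $L^2$ to some $v$. The function $v_j$ solves the double divergence equation whose matrix $a^j$ is given by
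\[
S_j=\int_0^1\sgn\big(\sigma u_j+(1-\sigma)U_{\ell_j}\big)\,d\sigma .
\]
Along a subsequence, $S_j\to\sgn\ell$ a.e., so $v$ is as in the previous paragraph. Moreover, $(a-a^j)v\to0$ strongly and $a^j(v_j-v)\to0$ weakly in $L^2$. By \eqref{eq:L2} for $a^j$ and $z=v_j-v$, we have $v_j\to v$ in $L^2_{loc}$. Since also $(U_{\ell_j+\tau_jh}-U_{\ell_j})/\tau_j\to\dot U[h]$ in $L^2$, the conclusion holds for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Fix $y_0\in B_{1/2}$, and iterate Lemma \ref{lem:improve} on $B_{r_j}(y_0)$, $r_j=\vartheta^j/2$, starting from $\ell_0=\nu\cdot y$. We obtain affine functions $\ell_j$ with $|\nabla\ell_j-\nu|\leq C(\e_0+\eta_0)$ and with rescaled errors at most $C2^{-j}(\e_0+\eta_0)$. The iteration continues while $|\ell_j(y_0)|\leq4r_j$.

Suppose that it stops, say with $\ell_j(y_0)>4r_j$. Then $U_{\ell_j}\geq r_j$ on $B_{r_j}(y_0)$. The local bound for the subsolution $(r_j-u)^+$ gives $u>0$ on $B_{r_j/2}(y_0)$. There $u-U_{\ell_j}$ is $A_+$-harmonic, so $|\nabla u(y_0)-\nu|\leq C(\e_0+\eta_0)$. If the iteration never stops, then $u(y_0+r_j\,\cdot)/r_j$ converges in $L^2$ to some $U_\ell$ with $\nabla\ell$ close to $\nu$. The same bound then holds if $u$ is differentiable at $y_0$ in the $L^2$ sense, which is true a.e. This proves the first assertion.

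Rotate so that $\nu=e_3$, and define the Lipschitz function $h$ by $u(y',h(y',z))=z$. Put $N=(-\nabla'h,1)$ and $A=A_\pm$ for $\pm z>0$. Testing the equation with $\phi(y',u)$ gives
\[
\sum_{i<3}\partial_i(AN)_i+\partial_z\Big(\frac{AN\cdot N}{h_z}\Big)=0 .
\]
Up to sign, the quadratic form of its linearisation is $A\zeta\cdot\zeta$, where $\zeta=(\xi',0)+\xi_3N/h_z$. The equation is thus uniformly elliptic. Difference quotients and the De Giorgi--Nash theorem give $\nabla'h\in W^{1,2}\cap C^\alpha$ locally. So the nodal set is $C^{1,\alpha}$, and $u$ and $h$ are $C^{1,\alpha}$ on either side by boundary Schauder estimates.

Suppose now that $\nabla h$ is $C^{m,\alpha}$ on either side of $\{z=0\}$. The Schauder estimates for transmission problems \cite[Chapter 3]{LU}, applied to $\partial_1h$ and $\partial_2h$, show that these are $C^{m+1,\alpha}$ on either side. The equation then gives the same for $h_z$, and we conclude by induction.
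\end{proof}

\section{Reduction to Three Waves}\label{sec:red}

Fix $\delta\in\R^3$. A \emph{triad with detuning $\delta$} consists of $k_1,k_2,k_3\in\R^2$ with
\[
k_1+k_2+k_3=0,\qquad |k_j|=1+\e\delta_j,
\]
lying within $\sqrt\e$ of $(1,0)$, $(-\frac12,\frac{\sqrt3}2)$ and $(-\frac12,-\frac{\sqrt3}2)$ respectively. Set $\theta_j=k_j\cdot x$, and let $\T$ be the torus on which $\theta_1,\theta_2$ are coordinates modulo $2\pi$. For $c\in\C^3$, define
\[
W(c)=2\re\sum_jc_je^{i\theta_j},\quad f_j(c)=\avg{|W(c)|e^{-i\theta_j}},\quad d_j(c)=|c_j|+\min_{l\neq j}|c_l| .
\]
Translation by $h\in\R^2$ acts on $\C^3$ by $c_j\mapsto e^{ik_j\cdot h}c_j$. Let $X$ be the space of real functions on $\T\times\R$ with $\norm w_X^2=\int\avg{w^2}e^{-|t|/2}\,dt<\infty$. Finally, put
\begin{equation}\label{eq:beta}
\beta_1=-i,\qquad\beta_2=\beta_3=\frac{3p}8+\frac i2 .
\end{equation}

\begin{proposition}\label{prop:red}
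Let $\e$ be small in terms of $\delta$. There is a Lipschitz bijection $c\mapsto w[c]$ from $\C^3$ onto the set of $w\in X$ such that $e^{-t}w$ solves \eqref{eq:model}, and there is a Lipschitz vector field $G$ on $\C^3$, with the following properties.
\begin{enumerate}[(i)]
\item Both maps are positively homogeneous of degree one and commute with translations in $x$. If $c'=\e G(c)$, then $w[c(0)](x,t+T)=w[c(T)](x,t)$.
\item $\norm{w[c]-W(c)}_X\leq C\e|c|$, and $\avg{w[c]+\e p|w[c]|}=0$ for all $t$.
\item $|G_j(c)+\delta_jc_j-\beta_jf_j(c)|\leq\eta(\e)\,d_j(c)$, where $\eta(\e)\to0$ as $\e\to0$.
\end{enumerate}
The constant $C$ and the function $\eta$ depend only on $\delta$.
\end{proposition}

\begin{proof}
Expand in Fourier series over $k\in\mathbb Zk_1+\mathbb Zk_2$, and write $s=\partial_t-1$. The equation for $e^{-t}w$ becomes
\begin{equation}\label{eq:fourier}
(s^2-|k|^2)\hat w_k+\e M(ik,s)\widehat{|w|}_k=0.
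\end{equation}
Setting $b^\pm(k)=p(k\cdot e_2)^2/(2|k|)\pm ik\cdot e_1$ and $b^\pm(0)=0$, we have
\[
M(ik,s)=p(s^2-|k|^2)+b^+(k)(s+|k|)-b^-(k)(s-|k|).
\]
Call the vectors $\pm k_j$ resonant. Every other nonzero $k$ has $|k|\geq\frac32$.

For $|a|\geq\frac12$, let $R_a=(\partial_t+a)^{-1}$ be convolution with the decaying exponential kernel. Its norm on $Y=L^2(e^{-|t|/2}dt)$ is at most $2/|a|$. Define
\[
\widehat{Kv}_k=\big(-p-b^+(k)R_{-1-|k|}+b^-(k)R_{a(k)}\big)\hat v_k ,
\]
where $a(k)=|k|$ for resonant $k$, and $a(k)=|k|-1$ otherwise. As $|b^\pm(k)|\leq2|k|$, the operator $K$ is bounded on $X$ by an absolute constant.

Put $z=w-\e K|w|$. For nonresonant $k$, \eqref{eq:fourier} says that $(s^2-|k|^2)\hat z_k=0$, which in $Y$ forces $\hat z_k=0$. For resonant $k$, we have $(s+|k|)R_{|k|}=1-R_{|k|}$, so \eqref{eq:fourier} says that
\[
(s-|k|)\big((s+|k|)\hat z_k-\e b^-(k)R_{|k|}\widehat{|w|}_k\big)=0 .
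\]
The factor $s-|k|$ can be dropped, because $e^{(1+|k|)t}\notin Y+\partial_tY$. Hence $w\in X$ solves \eqref{eq:fourier} if and only if, for a uniquely determined $c(\cdot)\in Y^3$,
\begin{equation}\label{eq:system}
w=W(c(t))+\e K|w|,\qquad c_j'=\e\big(-\delta_jc_j+b^-(k_j)R_{|k_j|}\widehat{|w|}_{k_j}\big).
\end{equation}

By the contraction principle, the first equation determines $w$ as a Lipschitz function of $c(\cdot)$. Since $\int_0^t$ is bounded on $Y$, the integrated second equation is then a contraction for each initial value $c\in\C^3$. This defines $w[c]$, and shows that
\[
v[c]=w[c]-W(c)
\]
has Lipschitz constant at most $C\e$ as a map into $X$. Define
\[
G_j(c)=-\delta_jc_j+b^-(k_j)\int_{-\infty}^0e^{|k_j|t}\,\avg{|w[c]|e^{-i\theta_j}}\,dt .
\]
Then (i) follows from uniqueness. The last assertion of (ii) is the mode $k=0$ of \eqref{eq:system}. By (i) and the Lipschitz dependence on $c$, the difference quotients of $w[c]$ are bounded in $X$, so $w[c]\in W^{1,2}_{loc}$.

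To prove (iii), let $|c|=1$. Choose $l\neq j$ such that $d_j(c)=\sum_{i\neq l}|c_i|$, and a unit vector $\xi\perp k_l$. Then $|\partial_\xi W|\leq Cd_j$. Equivariance and the Lipschitz bound give $\norm{\partial_\xi v}_X\leq C\e d_j$. Since $|k_j\cdot\xi|\geq\frac12$, integration by parts along $\xi$ yields $|f_j|\leq Cd_j$ and
\[
\big|\avg{(|w|-|W|)e^{-i\theta_j}}\big|\leq C\avg{|\partial_\xi v|}+Cd_j\avg{|\sgn w-\sgn W|}.
\]
The last mean is at most $2\avg{1_{\{|W|\leq\sqrt\e\}}}+2\e^{-1/2}\avg{|v|}$. The first of these terms tends to zero uniformly on $\{|c|=1\}$, by compactness and because $W(c)\neq0$ a.e. Integrate in $t$, and note that $b^-(k_j)/|k_j|\to\beta_j$. This gives (iii).
\end{proof}

A \emph{plane wave} with wave vector $k$ and rate $\rho$ is a nonzero solution to \eqref{eq:model} of the form $e^{-\rho t}\vp(k\cdot x+\omega t)$, where $\vp$ is $2\pi$-periodic.

\begin{corollary}\label{cor:wave}
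The function $U_j=e^{-t}w[e_j]$ is a plane wave with wave vector $k_j$, and its rate $\rho_j$ satisfies $|\rho_j-|k_j||\leq\e\eta(\e)$. Every plane wave with wave vector $k_j$ and rate in $(\frac34,\frac54)$ is a positive multiple of an $x$-translate of $U_j$.
\end{corollary}

\begin{proof}
The axis $\C e_j$ is the fixed set of the translations orthogonal to $k_j$. By (i), it is invariant under the flow, and $G(ze_j)=zG_j(e_j)e_j$. So $U_j$ is a plane wave with $1-\rho_j+i\omega=\e G_j(e_j)$. Since $f_j(e_j)=0$, (iii) gives the estimate for $\rho_j$. If $U$ is a wave as in the last assertion, then $e^tU\in X$. Hence $e^tU=w[c]$, and $c$ lies on this axis by injectivity.
\end{proof}

\section{Connection between Plane Waves}\label{sec:conn}

Let $Q_T=\T\times(T-4,T+4)$. We say that a solution $u$ on $\T\times\R$ \emph{connects $k_i$ to $k_j$} if, for some $C,\sigma>0$,
\begin{equation}\label{eq:conn}
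\norm{u-U}_{L^2(Q_T)}\leq Ce^{-\sigma|T|}\norm U_{L^2(Q_T)} .
\end{equation}
Here $U$ is a fixed positive multiple of a translate of $U_i$ for $T\leq0$, and of $U_j$ for $T\geq0$. We call these the incoming and outgoing waves of $u$.

\begin{theorem}\label{thm:conn}
There is an absolute constant $\Lambda>200$ such that the following holds for $\delta=(0,\frac1{100\Lambda},\Lambda)$ and all small $\e$. For any triad with detuning $\delta$, some solution $e^{-t}w[c]$ connects $k_1$ to $k_2$. For any triad with detuning $-\delta$, some such solution connects $k_2$ to $k_1$.
\end{theorem}

\begin{remark}
In both cases the outgoing wave has the longer wave vector and the larger rate. This is impossible for harmonic functions, for which $\log\avg{u^2}$ is convex in $t$.
\end{remark}

The proof rests on the opposite signs of $\im\beta_1$ and $\im\beta_2$ in \eqref{eq:beta}. Because of them, a small third wave damps the first wave and amplifies the second.

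\begin{lemma}\label{lem:ode}
Let $\Lambda$ be large and $\delta=(0,\frac1{100\Lambda},\Lambda)$. Let $G$ be a Lipschitz vector field on $\C^3$, positively homogeneous of degree one, with
\[
|G_j(c)+\delta_jc_j-\beta_jf_j(c)|\leq\Lambda^{-2}d_j(c).
\]
Then $c'=G(c)$ has a solution on $\R$ such that
\[
c_1c_2\neq0,\qquad |c_3|\leq\min\{|c_1|,|c_2|\},\qquad\big(\log|c_2/c_1|\big)'\geq\frac1{100\Lambda}.
\]
\end{lemma}

\begin{proof}
We first compute $f$ near $c=(r_1,r_2,0)$, where $r=\min\{r_1,r_2\}>0$. The function $W=W(c)$ is even in each of $\theta_1,\theta_2$, and changes sign when both are shifted by $\pi$. Thus
\[
f_1=f_2=0,\qquad f_3=\mu:=\avg{|W|\cos\theta_1\cos\theta_2}.
\]
With $S=\sgn W$, put
\[
P_1=\avg{S\cos^2\theta_1\cos\theta_2},\qquad Q_1=\avg{S\sin^2\theta_1\cos\theta_2},
\]
and define $P_2,Q_2$ by exchanging the angles. The mean of $S\cos\theta_2$ in $\theta_2$ is
\[
\frac2\pi\Big(1-\frac{r_1^2}{r_2^2}\cos^2\theta_1\Big)_+^{1/2}.
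\]
Hence $P_j,Q_j\geq0$. If $r_j=r$, then $P_j\geq\frac4{3\pi^2}>\frac18$ and $Q_j\geq\frac8{3\pi^2}>\frac14$. Moreover,
\begin{equation}\label{eq:mu}
\frac{\partial\mu}{\partial r_j}=2P_j,\qquad\mu=2r_1P_1+2r_2P_2,\qquad\frac r4\leq\mu\leq2r .
\end{equation}
The upper bound holds because $\mu$ vanishes when $r=0$.

As $W(c)\neq0$ a.e. for $c\neq0$, the map $f$ is $C^1$ away from the origin. Its derivative is homogeneous of degree zero, and is uniformly continuous on the unit sphere. Using $\theta_3=-\theta_1-\theta_2$ and the evenness of $S$, we find
\begin{equation}\label{eq:lin}
f_j(r_1,r_2,c_3)=2(P_j\re c_3-iQ_j\im c_3)+o(|c_3|),\qquad j=1,2,
\end{equation}
uniformly as $|c_3|/(r_1+r_2)\to0$.

For general $c$ with $c_1c_2\neq0$, write $r_j=|c_j|$ and set
\[
F=f_3(c_1,c_2,0)=\mu\,\frac{\overline{c_1c_2}}{r_1r_2},\qquad z=\frac{\Lambda c_3}{F}.
\]
Let $D$ be the region where $c_1c_2\neq0$ and $|z-\beta_3|\leq\Lambda^{-1/2}$. In $D$ we have $|z|\leq1$ and $|c_3|\leq2r/\Lambda$. It follows that $d_3\leq2r$, and that $d_j\leq2r_j$ and $|f_j|\leq2|c_3|$ for $j=1,2$. So $|c_j'/c_j|\leq C/\Lambda$ for $j=1,2$, and then $|F'/F|\leq C/\Lambda$ by \eqref{eq:mu}. Since $|f_3(c)-F|\leq2|c_3|$, we obtain
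\[
z'=\Lambda(\beta_3-z)+O(1)
\]
with an absolute implied constant. For large $\Lambda$, therefore, $D$ is invariant in forward time.

The quantities $z$ and $f_j/c_j$ are invariant under translations, so we may evaluate them with $c_1,c_2>0$. Then $c_3=\mu z/\Lambda$. By \eqref{eq:lin}, uniformly in $D$ as $\Lambda\to\infty$,
\[
\re\frac{\beta_jf_j}{c_j}=\frac{2\mu}{\Lambda r_j}\big(P_j\re\beta_j\re\beta_3+Q_j\im\beta_j\im\beta_3\big)+o(\Lambda^{-1}),\qquad j=1,2.
\]
Inserting \eqref{eq:beta} and \eqref{eq:mu}, we arrive at
\[
\Lambda\Big(\log\frac{r_2}{r_1}\Big)'\geq-\frac1{100}+\frac\mu2\Big(\frac{Q_1}{r_1}+\frac{Q_2}{r_2}\Big)-o(1)\geq-\frac1{100}+\frac1{32}-o(1)\geq\frac1{100}.
\]

Now start an orbit in $D$ with $r_2/r_1=1/N$. Shift time and normalise it so that $r_1=r_2=1$ at time zero. Since $(\log r_j)'$ is bounded in $D$ for $j=1,2$, the starting time tends to $-\infty$ as $N\to\infty$. A subsequence of these orbits converges to an orbit that lies in $D$ for all time.
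\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
Fix $\Lambda$ by Lemma \ref{lem:ode}, and take $\e$ with $\eta(\e)\leq\Lambda^{-2}$. After rescaling time, the lemma gives a solution to $c'=\e G(c)$ for which $(|c_1|+|c_3|)/|c_2|$ decays exponentially as $t\to\infty$. As $G$ is Lipschitz, so does $c_2'/c_2-\e G_2(e_2)$. Hence
\[
c(t)=e^{\e G_2(e_2)t}\big(c_\infty e_2+O(e^{-\sigma t})\big),\qquad c_\infty\neq0 .
\]
Proposition \ref{prop:red}(i) and the Lipschitz continuity of $w[\cdot]$ now give \eqref{eq:conn} for $T\geq0$, with $u=e^{-t}w[c(0)]$ and $U=e^{-t}w[c_\infty e_2]$. The limit $t\to-\infty$ is treated in the same way, with the indices $1$ and $2$ exchanged.

If the detuning is $-\delta$, then the field $c\mapsto G(-c)$ satisfies the hypothesis of the lemma, because $f$ is even. If $\tilde c$ is the resulting orbit, then $c(t)=-\tilde c(-\e t)$ solves $c'=\e G(c)$ and gives a connection from $k_2$ to $k_1$.
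\end{proof}

\section{Failure of Unique Continuation}\label{sec:ucp}

We can now state our first main result.

\begin{theorem}\label{thm:ucp}
There is an absolute constant $\e_*>0$ with the following property. Let $n\geq3$, let $A_\pm$ be constant positive definite matrices, and suppose that the eigenvalues $\lambda_1\leq\dots\leq\lambda_n$ of $A_+^{-1}A_-$ satisfy
\begin{equation}\label{eq:eig}
\lambda_1<\lambda_n,\qquad\lambda_3<(1+\e_*)\lambda_{n-2}.
\end{equation}
Let $m\in\mathbb N$ and $\tau>0$. Then there are a half-space $\Pi$, smooth coefficients $a_\pm$ with $\norm{a_\pm-A_\pm}_{C^m(\R^n)}\leq\tau$, and a solution $u$ to \eqref{eq:main} in $\R^n$ such that
\begin{equation}\label{eq:bad}
u=0\ \text{ on }\Pi,\qquad H^{n-1}(\partial\{u>0\}\cap B_r(z))=\infty\ \text{ for all }z\in\partial\Pi,\ r>0 .
\end{equation}
There are also a smooth $V$ with $\norm V_{C^m(\R^n)}\leq\tau$ and a solution to \eqref{eq:pot} in $\R^n$ satisfying \eqref{eq:bad}.
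\end{theorem}

For $n\geq5$, the second condition in \eqref{eq:eig} is automatic. This gives a complete characterisation.

\begin{corollary}\label{cor:iff}
For $n\geq5$ and constant positive definite $A_\pm$, the following are equivalent.
\begin{enumerate}[(i)]
\item $A_-$ is a scalar multiple of $A_+$.
\item For every $V\in C^\infty(\R^n)$, a solution to \eqref{eq:pot} in a domain vanishes identically if it vanishes on a nonempty open set.
\end{enumerate}
\end{corollary}

\begin{proof}
If $A_-=\kappa A_+$, then $v=u^+-\kappa u^-$ satisfies $|\ddiv(A_+\nabla v)|\leq C|v|$ locally, and the classical theorem \cite{GL} applies. The converse is Theorem \ref{thm:ucp}.
\end{proof}

The next lemma removes the tails of a connection. From now on $\e$ is small and fixed, and constants may depend on $\e$, $p$ and the triad.

\begin{lemma}\label{lem:cut}
Let $U=U_j$ and $u=e^{-t}w[c]$, and suppose that $\tau=\norm{u-U}_{L^2(Q_0)}$ is small. There is a function $\tilde u$, equal to $u$ for $t\leq-1$ and to $U$ for $t\geq1$, that solves \eqref{eq:main} with $a_\pm=A_\pm+b_\pm$. There is another such function that solves \eqref{eq:pot}, with $V$ vanishing to infinite order on its nodal set. The mappings $b_\pm$ and $V$ are smooth and supported in $\{|t|\leq1\}$, where $|\tilde u|\leq C$, and
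\[
\norm{b_\pm}_{C^m}+\norm V_{C^m}\leq C_m\tau^\alpha\quad\text{for all }m,
\]
with $\alpha>0$ independent of $m$. The same holds with the two ends exchanged.
\end{lemma}

\begin{proof}
Call a function \emph{small} if it is $O(\tau^\alpha)$ in every $C^m$, on each phase separately, for some $\alpha>0$ independent of $m$. By interpolation, it suffices to have such a bound in $C^0$ together with uniform bounds in every $C^m$. Write $U=e^{-\rho t}\vp(\theta)$, and use the coordinates $\theta=k_j\cdot x+\omega t$, $\theta'=k_l\cdot x$ and $t$, for some $l\neq j$.

Both $u$ and $U$ lie within $C\e+\tau$ of $2e^{-t}\cos(k_j\cdot x)$ in $L^2(Q_0)$, with $C$ absolute. By H\"older estimates, they are uniformly close to this function for $|t|\leq3$, and $|u-U|\leq C\tau^\alpha$ there. Apply Proposition \ref{prop:flat} on balls of a small absolute radius centred at the zeros of the cosine. We see that $\vp$ has exactly two zeros $\theta^1,\theta^2$ per period, with nonzero one-sided derivatives. The nodal set of $u$ in $\{|t|<3\}$ consists of two graphs $\theta=\theta^i+h_i(\theta',t)$, and the $h_i$ are small. Since $\partial_tU=-\rho U$ at fixed $\theta$, we also have $|\nabla U|\geq c>0$ on both phases.

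Let $\chi_i(\theta)$ be cutoffs with disjoint supports, equal to $1$ near $\theta^i$. Let $\zeta(t)$ decrease smoothly from $1$ to $0$ on $[-\frac12,\frac12]$. Define
\[
\Psi_s(\theta,\theta',t)=\Big(\theta+s\sum_i\chi_ih_i,\theta',t\Big),\qquad\Psi=\Psi_{\zeta(t)},
\]
and define $\tilde u$ by
\[
\tilde u\circ\Psi=\zeta\,u\circ\Psi_1+(1-\zeta)U .
\]
Then $\tilde u\circ\Psi$ has the same phases as $U$, and $\tilde u\circ\Psi-U$ is small.

On the $i$-th nodal surface, let $g_i(\theta',t)$ be the conormal derivative of $\tilde u$ from the positive side divided by that from the negative side. Then $g_i-1$ is small and vanishes for $|t|\geq\frac12$. We multiply $\tilde u\circ\Psi$ on its negative phase by $1+\sum\chi_i(g_i-1)$, keeping the same notation. Now the conormal derivatives agree, so
\[
E=\ddiv(A_+\nabla\tilde u^+-A_-\nabla\tilde u^-)
\]
has no singular part. It is a small function supported in $\{|t|\leq\frac12\}$.

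The flux of $u$ through $\T\times\{t\}$ is a multiple of $\frac d{dt}\avg{u+\e p|u|}$. It vanishes by Proposition \ref{prop:red}(ii), and so does the flux of $U$. Hence $\int E=0$. Let $F=(E\circ\Psi)\det D\Psi$, let $F_1$ be its mean in $\theta'$, and let $F_2$ be the mean of $F_1$ in $\theta$. The vector field
\[
\Big(\int_0^\theta(F_1-F_2)\,d\theta,\ \int_0^{\theta'}(F-F_1)\,d\theta',\ \int_{-1}^tF_2\,dt\Big)
\]
is periodic, small and supported in $\{|t|\leq\frac12\}$, and its distributional divergence is $F$. Changing variables back, we obtain a small field $Y$, supported in the same slab, with $\ddiv Y=E$. With $q=\nabla\tilde u$, put
\[
b=-\frac{Y\otimes q+q\otimes Y}{|q|^2}+\frac{(Y\cdot q)\,q\otimes q}{|q|^4}.
\]
This matrix is symmetric and small, and $bq=-Y$. Extend $b\circ\Psi$ from each phase by Seeley's operator \cite{Se} in the variable $\theta$, which is bounded on every $C^m$. This gives the required $b_\pm$.

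For the potential, we work on each side of each nodal surface, in the coordinates given by $\Psi$. The surface is noncharacteristic, so $\ddiv(A_\pm\nabla z)=-E$ has a unique formal solution
\[
z=\sum_{l\geq2}z_l(\theta',t)(\theta-\theta^i)^l.
\]
The $z_l$ are supported in $\{|t|\leq\frac12\}$, and $\norm{z_l}_{C^m}\leq C_{l,m}\tau^\alpha$. Borel's construction, with cutoffs depending only on the constants $C_{l,m}$, gives a small function $z$ with these Taylor series. Adding $z$ to $\tilde u$ changes neither the phases nor the conormal derivatives. The new error $E'$ is small and vanishes to infinite order on the nodal set, where $\tilde u+z$ vanishes exactly to first order. So $V=E'/(\tilde u+z)$ has the stated properties.

To exchange the ends, replace $\zeta$ by $1-\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ucp}]
We first treat the model equation. Take triads $(k_j)$ and $(k_j')$ with the detunings $\delta$ and $-\delta$ of Theorem \ref{thm:conn}. The lengths determine the angle $\phi$ from $k_1$ to $k_2$ and the angle $\phi'$ from $k_1'$ to $k_2'$. Both are $\frac{2\pi}3+O(\e)$. Place $k_1$ and $k_1'$ at the polar angles $\frac12(\phi'-\phi)$ and $-\frac12(\phi'-\phi)$. With a bar denoting the reflection $x_2\mapsto-x_2$, we then have
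\[
k_1'=\bar k_1,\qquad k_2=\gamma k_2',\qquad\gamma=\frac{1+\e\delta_2}{1-\e\delta_2}>1 .
\]
Let $u_0$ connect $k_1$ to $k_2$, and let $u_1$ connect $k_2'$ to $k_1'$. Let $u_2,u_3$ be their reflections, and put $u_{j+4}=u_j$ and $N_j=\gamma^{\lceil j/2\rceil}$. The solutions $u_j(N_j\,\cdot)$ realise the successive arrows of
\[
k_1\to k_2\to\gamma\bar k_1\to\gamma\bar k_2\to\gamma^2k_1\to\cdots .
\]
By the uniqueness in Corollary \ref{cor:wave}, the outgoing wave of each one is the incoming wave of the next, up to an $x$-translation and a positive factor.

Let $T_j=T+j^2$ with $T$ large. By \eqref{eq:conn}, Lemma \ref{lem:cut} applies to $u_j$ around $t=\pm T_j$, after translation and normalisation. It gives a function $v_j$ equal to the incoming wave for $t\leq-T_j-1$ and to the outgoing wave for $t\geq T_j+1$. Put $t_0=0$ and $t_{j+1}=t_j+(2T_j+4)/N_j$. Then $t_j$ increases to some $t_*<\infty$. For $t_j\leq t\leq t_{j+1}$, define
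\[
u(x,t)=K_j\,v_j\big(N_j(x-x^j),\,N_j(t-t_j)-T_j-2\big).
\]
Here $K_j>0$ and $x^j\in\R^2$ are chosen inductively so that consecutive pieces are the same plane wave near each $t_j$. Continue $u$ by the first plane wave for $t\leq0$, and by zero for $t\geq t_*$.

On the $j$-th slab, the perturbation of the coefficients, or the potential, has $C^m$-norm at most $C_mN_j^{m+2}e^{-\alpha\sigma T_j}$. For each $m$ this tends to zero as $j\to\infty$, and it tends to zero uniformly in $j$ as $T\to\infty$. So the perturbation extends smoothly by zero to $\{t\geq t_*\}$, and it can be made as small as required.

Let $S_j=\sup_x|u(x,t_j)|$. All rates exceed $\frac12$, so \eqref{eq:conn} gives $S_{j+1}\leq Ce^{-T_j}S_j$, and $|u|\leq CS_j$ on the $j$-th slab. Thus $S_j$ decays faster than any power of $1/N_j$. By Caccioppoli's inequality, the root mean square of $\nabla u$ over any ball of radius $1/N_j$ in this slab is at most $CN_jS_j$. It follows that $u$ is continuous and belongs to $W^{1,2}_{loc}(\R^3)$. Cutting a test function off inside the $j$-th slab and letting $j\to\infty$, we see that the equation holds across $\{t=t_*\}$.

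The $j$-th slab contains a layer of thickness $1/N_j$ in which $u$ is a plane wave with wavelength comparable to $1/N_j$. If $z\in\{t=t_*\}$ and $j$ is large, this layer contributes an area of at least $cr^2$ to $\partial\{u>0\}\cap B_r(z)$. Summing over $j$ proves \eqref{eq:bad} for the model equation, for all $\e$ up to an absolute constant $\e_*$.

We turn to general $A_\pm$. Put $q(\xi)=A_-\xi\cdot\xi/A_+\xi\cdot\xi$. For a three-dimensional subspace $E\subset\R^n$, let $R(E)=\max_Eq/\min_Eq$. We claim that $1<R(E)<1+\e_*$ for some $E$.

Take a basis $\xi_1,\dots,\xi_n$ that is orthogonal for both forms, with $q(\xi_i)=\lambda_i$. If $n=3$, the claim is \eqref{eq:eig}. If $n=4$, let $E$ be spanned by $\xi_2$, $\xi_3$ and a vector of $\operatorname{span}\{\xi_1,\xi_4\}$ on which $q=\lambda_2$; then $R(E)=\lambda_3/\lambda_2$. If $n\geq5$, let $E$ be spanned by $\xi_3$ and by vectors of $\operatorname{span}\{\xi_1,\xi_5\}$ and $\operatorname{span}\{\xi_2,\xi_4\}$ on which $q=\lambda_3$; then $R(E)=1$. The function $R$ is continuous on the connected Grassmannian, and it exceeds $1$ somewhere because $\lambda_1<\lambda_n$. The claim follows from the intermediate value theorem.

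Let $\kappa$ be the middle eigenvalue of the pair of forms restricted to $E$. Choose a $3\times n$ matrix $P$ whose rows span $E$, with $\frac12P(A_++\kappa^{-1}A_-)P^T=I$. Then $\frac12P(A_+-\kappa^{-1}A_-)P^T$ is nonzero, has norm at most $\e_*$, and has middle eigenvalue zero. Its eigenvalues are therefore $\e(p+1)$, $0$ and $\e(p-1)$, with $0<\e\leq\e_*$ and $|p|\leq1$. After a rotation of $\R^3$,
\[
PA_+P^T=I+\e M,\qquad\kappa^{-1}PA_-P^T=I-\e M .
\]
Let $v$ and $b_\pm$ be the solution and perturbations constructed above, and let $P'$ be a right inverse of $P$. The first assertion holds with $u=(v^+-\kappa^{-1}v^-)\circ P$ and
\[
a_+=A_++P'(b_+\circ P)P'^T,\qquad a_-=A_-+\kappa P'(b_-\circ P)P'^T .
\]
For the second assertion we lift in the same way, and multiply the potential by $\kappa$ on the negative phase. It remains smooth and small, because it vanishes to infinite order on the nodal set.
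\end{proof}

\section{Measure Estimate for Generic Data}\label{sec:gen}

In this section $n\geq2$, $\lambda I\leq a_\pm\leq\lambda^{-1}I$, and $a_\pm$ have Lipschitz constant at most $\lambda^{-1}$ in $B_1$. The two matrices are otherwise arbitrary.

\begin{theorem}\label{thm:gen}
Let $g\in W^{1,2}(B_1)\cap C(\overline{B_1})$. For every $s\in\R$, equation \eqref{eq:main} has a unique solution $u_s\in g+s+W_0^{1,2}(B_1)$. There are $C>0$ and $\alpha\in(0,1)$, depending only on $n$ and $\lambda$, such that the following hold.
\begin{enumerate}[(i)]
\item $\displaystyle\int_\R H^{n-1}(\{u_s=0\}\cap B_{1/2})\,ds\leq C\norm{\nabla g}_{L^2(B_1)}$.
\item For a.e. $s$, there is a relatively closed set $\Sigma_s\subset B_{1/2}$ of upper Minkowski dimension at most $n-1-\alpha$ such that, in $B_{1/2}\setminus\Sigma_s$, the set $\{u_s=0\}$ is a $C^{1,\alpha}$-hypersurface and $u_s$ is locally Lipschitz.
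\end{enumerate}
\end{theorem}

\begin{remark}
Restricting the solution in Theorem \ref{thm:ucp} to a ball shows that exceptional values of $s$ do occur, even for smooth coefficients.
\end{remark}

We begin with a linear estimate. Without lower order terms, estimates of this kind go back to \cite{Ba,Es}. We write $m(E)=\int_Em\,dx$.

\begin{lemma}\label{lem:adj}
Let $L=a_{ij}\partial_{ij}+b_i\partial_i$ have smooth coefficients on $\overline{B_1}$, with $\lambda I\leq a\leq\lambda^{-1}I$ and $|b|\leq C_1$. Let $m$ solve $L^*m=0$ in $B_1$ with $m=1$ on $\partial B_1$. Fix $R<1$. Then $m>0$, $m(B_1)\leq C$, and
\begin{equation}\label{eq:m}
cr^K\leq m(B_r(x))\leq Cr\qquad\text{for }x\in B_R,\ r\leq r_0=\tfrac18(1-R).
\end{equation}
If a smooth mapping $v:B_1\to\R^n$ satisfies $L^*v=\ddiv F$ with $|F|\leq C_1|v|$, then
\[
\norm{v/m}_{C^\alpha(B_R)}\leq C\norm v_{L^1(B_1)}.
\]
The positive constants $c,C,K,\alpha$ depend only on $n$, $\lambda$, $C_1$ and $R$.
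\end{lemma}

\begin{proof}
If $\phi$ vanishes on $\partial B_1$, integration by parts gives
\begin{equation}\label{eq:flux}
-\int_{B_1}mL\phi\,dx=\cF(\phi):=-\int_{\partial B_1}a\nabla\phi\cdot\nu\,dH^{n-1}.
\end{equation}
Note that $\cF(\phi)\geq0$ if $\phi\geq0$. Hence $m\geq0$, and $m>0$ by the strong maximum principle. Taking $L\phi=-1$ and using a boundary barrier, we get $m(B_1)\leq C$.

Let $\psi_r$ solve $-L\psi_r=1_{B_r(x)}$ with zero boundary values. The Aleksandrov maximum principle gives $\psi_r\leq Cr$. Comparison with a paraboloid gives $\psi_r\geq cr^2$ on $B_{r/2}(x)$. A barrier given by a negative power of $|\cdot-x|$ then yields $\psi_r\geq cr^K$ on $\partial B_{2r_0}(x)$, with $K\geq2$. By the Krylov--Safonov Harnack inequality and barriers at $\partial B_1$, the values of $\psi_r$ on that sphere are comparable to $\cF(\psi_r)=m(B_r(x))$. This proves \eqref{eq:m}.

Let $\Phi_x$ be the Green function with $-L\Phi_x=\delta_x/m(x)$, so that $\cF(\Phi_x)=1$. Let $\Phi^*(r)$ be its supremum outside $B_{r/2}(x)$. By the Harnack inequality and the minimum principle, $\Phi_x\geq c\Phi^*(r)$ on $B_r(x)$. Therefore $\Phi_x\geq c\Phi^*(r)\psi_r/r$ on $B_r(x)$, and hence on $B_1$. Applying $\cF$, we find
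\begin{equation}\label{eq:green}
\Phi^*(r)\leq\frac{Cr}{m(B_r(x))}.
\end{equation}

Next let $\phi$ be $\Phi_x$ or $\Phi_x-\Phi_{x'}$. Apply \eqref{eq:flux} to $\Theta(\phi)$, where $\Theta''=1_{[-N,N]}$ and $\Theta(0)=\Theta'(0)=0$. Since $\cF(\Theta(\phi))=0$ and $|\Theta'|\leq N$, this gives
\begin{equation}\label{eq:energy}
\int_{\{|\phi|\leq N\}}m|\nabla\phi|^2\,dx\leq CN .
\end{equation}
Take $q=1+\frac1{4K}$. By \eqref{eq:green}, \eqref{eq:energy}, H\"older's inequality and \eqref{eq:m},
\[
\int_{B_r(x)\setminus B_{r/2}(x)}m\,(\Phi_x+|\nabla\Phi_x|)^q\leq Cr^{q/2}m(B_r(x))^{1-q}\leq Cr^{1/4}.
\]
We sum over dyadic $r$, and use \eqref{eq:green} and \eqref{eq:energy} once more outside $B_{r_0}(x)$. The result is
\begin{equation}\label{eq:Lq}
\int_{B_1}m\,(\Phi_x+|\nabla\Phi_x|)^q\leq C .
\end{equation}

Let $\zeta\in C_c^\infty(B_R)$ be a cutoff, and put $\chi=\zeta^{2q'}$ with $q'=q/(q-1)$. Then
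\[
L^*(\chi v)=F_0+\ddiv F_1,\qquad|F_0|+|F_1|\leq C\chi^{1/q}|v|,
\]
and so
\begin{equation}\label{eq:rep}
\frac{\chi v}{m}(x)=\int_{B_1}\big(F_1\cdot\nabla\Phi_x-F_0\Phi_x\big).
\end{equation}
With $S=\sup\chi|v|/m$, we have $\chi^{1/q}|v|\leq(Sm)^{1/q}|v|^{1/q'}$. Hence \eqref{eq:Lq} gives $S\leq CS^{1/q}\norm v_{L^1}^{1/q'}$. As $R<1$ is arbitrary, we obtain $|v|\leq C\norm v_{L^1}m$ on every smaller ball. In particular, $|F_0|+|F_1|\leq C\norm v_{L^1}m$.

By \eqref{eq:rep}, it remains to show that $\phi=\Phi_x-\Phi_{x'}$ satisfies
\begin{equation}\label{eq:holder}
\int_{B_1}m\,(|\phi|+|\nabla\phi|)\leq C\rho^\alpha\qquad\text{for small }\rho=|x-x'| .
\end{equation}
For $4\rho\leq r\leq r_0$, let $\gamma_-(r)$ and $\gamma_+(r)$ be the infimum and supremum of $\Phi_{x'}/\Phi_x$ outside $B_r(x)$. Applying $\cF$ shows that $\gamma_-\leq1\leq\gamma_+$. The Harnack inequality and the maximum principle give $\gamma_+(4\rho)\leq C\gamma_-(4\rho)\leq C$. Applied on $\partial B_{2r}(x)$ to $\gamma_+(r)\Phi_x-\Phi_{x'}$ and $\Phi_{x'}-\gamma_-(r)\Phi_x$, they also show that $\gamma_+-\gamma_-$ decreases by a fixed factor when $r$ is doubled. Thus, for some $\alpha_0\in(0,1)$,
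\[
|\phi|\leq C(\rho/r)^{\alpha_0}\Phi_x\leq C\rho^{\alpha_0}r^{-K}\quad\text{outside }B_r(x).
\]
Choose $r=\rho^{\alpha_0/(2K)}$. By \eqref{eq:energy}, the part of \eqref{eq:holder} outside $B_r(x)$ is at most $C\rho^{\alpha_0/4}$. By \eqref{eq:Lq} and \eqref{eq:m}, the part inside is at most $Cr^{1/q'}$. This proves \eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
We construct a family $u_s$ satisfying (i) and (ii), and prove uniqueness last. Approximate $a_\pm$ and $g$ by smooth data. Approximate $z^+$ uniformly by smooth functions $\beta(z)$ with $0\leq\beta'\leq1$. We use one index $j$ for all these approximations. Let $u_s^j$ be a smooth solution, with boundary datum $g^j+s$, to
\[
\ddiv\big(a_+^j\nabla\beta_j(u)+a_-^j\nabla(u-\beta_j(u))\big)=0 .
\]
It exists by Schauder's fixed point theorem and linear regularity theory. The linearised operator is $L^*$, where
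\[
a=\beta_j'a_+^j+(1-\beta_j')a_-^j,\qquad b=\beta_j'\ddiv a_+^j+(1-\beta_j')\ddiv a_-^j .
\]
It is invertible under Dirichlet conditions, because $L$ is. The difference of two solutions solves an equation of the same type. Hence $u_s^j$ is unique and depends smoothly on $s$.

Lemma \ref{lem:adj} applies to $m=\partial_su_s^j$ and $v=\nabla u_s^j$. Together with the energy estimate, it gives
\begin{equation}\label{eq:Z}
\norm{Z_s^j}_{C^\alpha(B_R)}\leq C\norm{\nabla g^j}_{L^2(B_1)},\qquad Z_s^j=\frac{\nabla u_s^j}{\partial_su_s^j}.
\end{equation}
The functions $u_s^j-s$ are bounded in $W^{1,2}$, and they are bounded and equicontinuous on $\overline{B_1}$. They are uniformly Lipschitz in $s$ with values in $L^1$, since $m(B_1)\leq C$. So a subsequence of $u_s^j$ converges locally uniformly on $\overline{B_1}\times\R$ to a family $u_s$. As $\beta_j(u_s^j)\to u_s^+$ weakly in $W^{1,2}$, each $u_s$ solves \eqref{eq:main}.

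Let $\Gamma=C\norm{\nabla g}_{L^2(B_1)}$. By \eqref{eq:Z} and \eqref{eq:m}, for $x,y\in B_R$, $r\leq r_0$ and $s<s'$,
\[
u_s(x)\leq u_{s+\Gamma|x-y|}(y),\qquad\int_{B_r(x)}(u_{s'}-u_s)\geq cr^K(s'-s).
\]
Averaging the first inequality over small balls and using the second, we see that $s\mapsto u_s(x)$ is strictly increasing for every $x\in B_1$. Let $T(x)$ be its unique zero. The first inequality shows that $T$ is $\Gamma$-Lipschitz in $B_R$. Since $\{u_s=0\}=\{T=s\}$, the coarea formula gives (i).

For (ii), fix $R=\frac34$. Let $\Sigma_s$ be the set of zeros of $u_s$ in $B_{1/2}$ near which the nodal set is not a $C^{1,\alpha}$-hypersurface. Away from $\Sigma_s$, the function $u_s$ is locally Lipschitz by Schauder estimates in each phase. We claim that
\begin{equation}\label{eq:sing}
Z_s^j(x)\to0\quad\text{for every }x\in\Sigma_s .
\end{equation}
Otherwise $Z_s^j(x)\to\xi\neq0$ along a subsequence. By \eqref{eq:Z}, in a fixed neighbourhood of $x$ the functions $u_s^j$ increase in a fixed cone of directions about $\xi$, and their level sets are uniformly $C^{1,\alpha}$-graphs. The level sets through $x$ converge, along a subsequence, to a $C^{1,\alpha}$-graph on which $u_s=0$. Also $\partial_\xi u_s^j\geq cm$ near $x$, so by \eqref{eq:m} the limit $u_s$ is not constant on any ball there. By monotonicity in a cone, $u_s$ is then strictly increasing along $\xi$. Thus this graph is the whole nodal set near $x$, a contradiction.

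Fix a ball $B$ of small radius $r$ centred in $B_{1/2}$. Let $h_j(s)$ be the mean of $u_s^j$ over $2B$; then $h_j'\geq cr^K$. In the rest of this step, constants may depend on $g$. Suppose that $x\in\Sigma_s\cap B$. By the local maximum estimate, Poincar\'e's inequality, \eqref{eq:Z} and \eqref{eq:sing}, for large $j$,
\[
|h_j(s)-u_s^j(x)|\leq Cr^{1-n}\int_{2B}|\nabla u_s^j|\leq Cr^{1+\alpha}h_j'(s).
\]
Since $u_s^j(x)\to0$, it follows that for all large $j$ the value $s$ lies in
\[
I_j=\big\{s:|s|\leq\sup|g|,\ |h_j(s)|\leq Cr^{1+\alpha}h_j'(s)\big\}.
\]
The part of $I_j$ where $|h_j|\leq r^{K+2}$ has measure at most $Cr^2$. Integrating $h_j'/|h_j|$ over the rest gives $|I_j|\leq Cr^{1+\alpha}\log\frac1r$. By Fatou's lemma, the set of $s$ for which $\Sigma_s$ meets $B$ has outer measure at most $Cr^{1+\alpha}\log\frac1r$.

Cover $B_{1/2}$ by $Cr^{-n}$ such balls. The number of them that meet $\Sigma_s$ is bounded by a measurable function $N_r(s)$ with
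\[
\int_\R N_r(s)\,ds\leq Cr^{1+\alpha-n}\log\tfrac1r .
\]
For any $d>n-1-\alpha$, the sum of $r^dN_r(s)$ over dyadic $r$ is therefore finite for a.e. $s$. This proves (ii).

For uniqueness we adapt a truncation argument (compare \cite{CC}). Let $u$ be any solution with datum $g+s$; it is continuous on $\overline{B_1}$. Testing with a cutoff times a truncation of $u$ shows that the measures
\[
\mu_\eta=\eta^{-1}1_{\{|u|<\eta\}}|\nabla u|^2\,dx
\]
are locally bounded, uniformly in $\eta$. Let $\mu$ be a weak limit along a sequence $\eta\to0$. The nodal sets of the $u_{s'}$ are disjoint, so $\mu(\{u_{s'}=0\})=0$ for all but countably many $s'$. Take such an $s'>s$, and put
\[
\tilde u=u_{s'},\qquad z=(u-\tilde u)^+,\qquad J=a(u)\nabla u-a(\tilde u)\nabla\tilde u .
\]
The function $z$ has compact support. For smooth $\phi\geq0$, testing with $\phi\min\{z/\eta,1\}$ gives
\[
\int\min\{z/\eta,1\}\,J\cdot\nabla\phi=-\frac1\eta\int_{\{0<z<\eta\}}\phi\,J\cdot\nabla z\leq\frac C\eta\int_{\{z>0,\ |u|<\eta,\ |\tilde u|<\eta\}}|\nabla u||\nabla\tilde u| ,
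\]
because $J\cdot\nabla z\geq0$ a.e. where $u\tilde u\geq0$. By the Cauchy--Schwarz inequality and the choice of $s'$, the right side tends to zero along our sequence.

Now $z=z_1+z_2$ and $J1_{\{z>0\}}=a_+\nabla z_1+a_-\nabla z_2$, where $z_1=(u^+-\tilde u^+)^+$ and $z_2=(\tilde u^--u^-)^+$. Passing to the limit and integrating by parts, we get
\[
\int\big(z_1\ddiv(a_+\nabla\phi)+z_2\ddiv(a_-\nabla\phi)\big)\geq0 .
\]
For $\phi=e^N-e^{Nx_1}$ with $N$ large, both divergences are negative, so $z=0$. Letting $s'\downarrow s$ gives $u\leq u_s$. The reverse inequality is proved in the same way.
\end{proof}

\end{document}
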